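\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\maxp}{\textsc{Max-Prices}}
\newcommand{\asc}{\textsc{Ascending Prices}}

\title{A short proof that generalized flow maximization\\ is strongly polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\'egh gave an $O(n^3m^2)$ time strongly polynomial algorithm for generalized flow maximization, and Olver and V\'egh later found a simpler and faster one. We give a short, self-contained proof of V\'egh's theorem. The idea is to regard the unknown optimum value as the demand of the sink. Upper bounds on the node excesses then suffice to recognize an arc that can be contracted, however large the deficits are. Such an arc is found by a single loop that starts from the zero flow and alternates shortest path computations with unit augmentations.
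\end{abstract}

\section{Introduction}

In a generalized flow network, each unit of flow that enters an arc $ij$ leaves it as $\gamma_{ij}$ units. Given supplies and demands at the nodes, the maximization problem asks how much flow can be delivered to a sink. The gain factors $\gamma_{ij}$ may stand for losses in transit or for conversion rates between goods; see \cite[Chapter 15]{amo} for applications.

Let $n$ and $m$ be the numbers of nodes and arcs. We measure running time by counting additions, subtractions, multiplications, divisions and comparisons. An algorithm is \emph{strongly polynomial} if this count is polynomial in $n$ and $m$, and every number it computes has encoding size polynomial in that of the input \cite{gls}.

\medskip

Goldberg, Plotkin and Tardos \cite{GPT} solved the problem combinatorially in weakly polynomial time. The first strongly polynomial algorithm, with running time $O(n^3m^2)$, is due to V\'egh \cite{Vegh}, who also deduced that linear systems with two nonzeros per column can be tested for a nonnegative solution in strongly polynomial time. His algorithm repeatedly finds an arc whose dual constraint is tight at the optimum, and contracts it. This scheme comes from the minimum cost flow algorithms of Tardos \cite{Tardos} and Orlin \cite{Orlin93}, and had been applied to generalized flows by Radzik \cite{Radzik}. The difficulty is to find the arc. For this, V\'egh combines cycle canceling, continuous scaling, a filtration subroutine and several rounding steps.

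The simplest earlier proof we know of, and the closest to ours, is by Olver and V\'egh \cite{OV}. They work with an integer flow that may violate the demands, and obtain the better bound $O(mn(m+n\log n)\log(n^2/m))$. To control the violations, they keep the dual solution \emph{safe}, which means that some feasible flow uses only its tight arcs.

Larger classes of linear programs have since been shown to be strongly polynomial: those with two nonzeros per column by Dadush et al.\ \cite{DKNOV,DKNOV26}, and, in recent preprints, all linear programs \cite{OpenAI,LTF}. These results need much heavier machinery, and we do not use them.

\medskip

We give a new proof of V\'egh's theorem, including the running time and the bound on the sizes of numbers. We keep the contraction scheme and the integer flows of \cite{OV}. The new ingredient is a one-sided criterion for contracting an arc (Lemma~\ref{lem:abundant}). Give the sink a demand equal to the optimum value. If no node, the sink included, has excess above~$1$, then every arc carrying $n$ units of flow is tight at the optimum. The criterion assumes nothing about deficits or safety, and its proof looks at a single cut. Although the optimum value is unknown, the condition at the sink is easy to maintain, since no feasible flow delivers more than the optimum.

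The resulting algorithm needs no initial feasible flow, cycle canceling or rounding, and its analysis needs no flow decomposition. We rely only on textbook facts: linear programming duality, the Bellman--Ford algorithm, and one ordinary maximum flow computation at the end. We do not improve on the running time of \cite{OV}.

\medskip

Section~\ref{sec:prelim} states the theorem, fixes notation, and compares our argument with that of \cite{OV}. Section~\ref{sec:alg} describes the algorithm that finds an arc to contract, and Section~\ref{sec:analysis} analyzes it. Sections~\ref{sec:strong} and~\ref{sec:size} deduce the theorem. Section~\ref{sec:final} discusses faster implementations.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a directed graph with $n$ nodes, $m$ arcs and a sink $t\in V$. Loops and parallel arcs are allowed, and $ij$ stands for any one arc from $i$ to $j$. Paths are simple, are directed unless stated otherwise, and may consist of a single node. We are given gain factors $\gamma\in\Q_{>0}^E$ and demands $b\in\Q^{V-t}$. The \emph{supply nodes} and \emph{demand nodes} are
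\[
V^-:=\{i\in V-t: b_i<0\},\qquad V^+:=\{i\in V-t: b_i>0\}.
\]
We write $f\in\R^E_{\ge0}$ for generalized flows and $x\in\R^E_{\ge0}$ for ordinary flows. Their net inflows at a node $i$ are
\[
\nabla f_i:=\sum_{ji\in E}\gamma_{ji}f_{ji}-\sum_{ij\in E}f_{ij},
\qquad
\partial x_i:=\sum_{ji\in E}x_{ji}-\sum_{ij\in E}x_{ij}.
\]
The \emph{uncapacitated generalized flow maximization problem} is
\begin{equation}\tag{$P$}\label{P}
\max\ \nabla f_t\quad\text{subject to}\quad \nabla f_i\ge b_i\quad\forall i\in V-t,\qquad f\ge0.
\end{equation}
We prove the main theorem of \cite{Vegh}.

\begin{theorem}\label{thm:main}
Suppose that every $i\in V-t$ has an arc to $t$, and that \eqref{P} is feasible and bounded. Then a strongly polynomial algorithm finds an optimal solution to \eqref{P} in $O(n^3m^2)$ time.
\end{theorem}

These are the assumptions of \cite{Vegh}, except that we do not ask for a feasible solution as part of the input.

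\subsection{Prices and optimality conditions}

After a change of sign in the objective, the dual of \eqref{P} is
\begin{equation}\tag{$D$}\label{D}
\max\ \sum_{i\in V-t}b_iy_i\quad\text{subject to}\quad y_i\ge\gamma_{ij}y_j\quad\forall ij\in E,\qquad y_t=1,\qquad y\ge0.
\end{equation}
An arc $ij$ is \emph{tight} for $y$ if $y_i=\gamma_{ij}y_j$. By linear programming duality \cite{Schrijver}, if both programs are feasible, or if \eqref{P} is feasible and bounded, then both have optimal solutions, and the two optimum values sum to zero. By complementary slackness, feasible solutions $f$ and $y$ with $y>0$ are both optimal if and only if $f$ is supported on tight arcs and $\nabla f_i=b_i$ for all $i\in V-t$.

Call an instance \emph{proper} if $G$ is strongly connected and \eqref{D} is feasible. In this case \eqref{P} is also feasible, since every demand can be served along a path from $t$. Moreover, every feasible solution to \eqref{D} is positive, since every node has a path to $t$. Lemma~\ref{lem:transform} will reduce Theorem~\ref{thm:main} to proper instances. \emph{Until the end of Section~\ref{sec:analysis}, the instance is assumed to be proper.}

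A \emph{price vector} is a vector $y\in\R^V_{>0}$ with $y_i\ge\gamma_{ij}y_j$ for all $ij\in E$; we do not require $y_t=1$. Prices are the reciprocals of the labels in \cite{Vegh,OV}. Following \cite{OV}, a price vector $y$ \emph{fits} a flow $x$ if $x$ is supported on arcs tight for $y$. In that case, the generalized flow $f_{ij}:=x_{ij}/y_i$ satisfies
\begin{equation}\label{eq:value}
y_i\nabla f_i=\partial x_i\qquad\forall i\in V.
\end{equation}
Thus $x$ measures $f$ by its value at the prices $y$, and tight arcs preserve value.

The \emph{residual arc set} $E_x$ consists of $E$ and, for each $ij\in E$ with $x_{ij}>0$, a reverse arc $ji$ of gain $1/\gamma_{ij}$. A positive vector $y$ is a price vector fitting $x$ exactly when $y_i\ge\gamma_{ij}y_j$ for all $ij\in E_x$. To \emph{send a unit} along a path in $E_x$, we add $1$ to $x$ on each of its arcs from $E$, and subtract $1$ on each arc whose reverse it uses. A path is \emph{tight} if all its arcs are, and $\gamma(W)$ denotes the product of the gains along a walk $W$.

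\subsection{The demand of the sink}

Let $b_t$ denote the \emph{optimum value of \eqref{P}}, which may have either sign. For a price vector $y$ fitting $x$, the \emph{excess} of a node is
\[
e_i:=\partial x_i-b_iy_i\qquad\text{for every } i\in V,\text{ including } i=t.
\]
The numbers $b_t$ and $e_t$ are used only in the analysis.

\begin{lemma}\label{lem:sink}
If $y$ fits $x$ and $e_i\ge0$ for all $i\in V-t$, then $e_t\le0$.
\end{lemma}
\begin{proof}
By \eqref{eq:value}, the flow $f_{ij}=x_{ij}/y_i$ satisfies $e_i=y_i(\nabla f_i-b_i)$ for all $i\in V$. Hence $f$ is feasible for \eqref{P}, and so $\nabla f_t\le b_t$.
\end{proof}

\subsection{Overview of the algorithm}

Call an arc \emph{abundant} if $x_{ij}\ge n$. Our aim is to create an abundant arc while keeping every excess at most $1$. Raising prices increases the excesses of supply nodes and decreases those of demand nodes. Sending a unit from a supply node to a demand node has the opposite effect. Alternating the two operations makes the flow grow. The one excess we cannot observe is $e_t$. We therefore raise $y_t$ only so far that all other excesses stay nonnegative, and send a unit to $t$ only in such a state. Lemma~\ref{lem:sink} then keeps $e_t\le1$.

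From Olver and V\'egh \cite{OV} we take the use of an integer, possibly infeasible flow on tight arcs, a variable $y_t$ in place of a scaling factor, and an additive potential for counting augmentations. Their criterion for contraction compares the flow on an arc with the total excess and deficit on $V-t$. As they point out, a tiny deficit can be arbitrarily expensive to repair, and this is why they need safety. Their proof characterizes safety by Hoffman's circulation theorem, shows that it is maintained, and uses it, through a flow decomposition, to pass to a nearby feasible flow. It starts from a feasible flow with fitting prices, which is found in a separate first phase and then rounded.

Here the inequality $e_t\le1$ takes the place of safety, and none of these steps occurs. Since deficits are harmless, the prices can jump directly to the largest values allowed by a few upper bounds. This is one shortest path computation. Its result is determined by the integer flow and at most one old price, so the numbers stay small. Other parts of \cite{OV}, such as carrying the flow through contractions, serve the better running time. We restart after each contraction, an option already noted in \cite{Vegh}.

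\subsection{The shortest path subroutine}

The subroutine \maxp$(x,R,u)$ takes a flow $x$ fitted by some price vector, a nonempty set $R\subseteq V$, and bounds $u\in\R^R_{>0}$. It returns
\begin{equation}\label{eq:max}
\hat y_j:=\min\{u_r/\gamma(P):\ r\in R,\ P\text{ is a path from $r$ to $j$ in }E_x\}\qquad\forall j\in V,
\end{equation}
together with minimizing paths. The values are finite by strong connectivity. The next lemma is the multiplicative form of a standard fact about shortest path distances.

\begin{lemma}\label{lem:max}
Among the price vectors that fit $x$ and are at most $u$ on $R$, the vector $\hat y$ is the coordinatewise largest. Every minimizing path in \eqref{eq:max} is tight for $\hat y$, and its first node $r$ has $\hat y_r=u_r$. The subroutine runs in $O(nm)$ time.
\end{lemma}
\begin{proof}
If $z$ fits $x$ and $W$ is a walk from $i$ to $j$ in $E_x$, then $z_j\le z_i/\gamma(W)$, with equality only if every arc of $W$ is tight for $z$. In particular, all cycles in $E_x$ have gain at most $1$, so allowing walks in \eqref{eq:max} does not change the minimum. Appending an arc $ij\in E_x$ to a minimizing path for $i$ thus gives $\hat y_j\le\hat y_i/\gamma_{ij}$, so $\hat y$ fits $x$. One-node paths give $\hat y\le u$ on $R$.

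Now let $z$ fit $x$ with $z\le u$ on $R$, and let $P$ be a minimizing path from $r$ to $j$. Then
\[
z_j\le z_r/\gamma(P)\le u_r/\gamma(P)=\hat y_j .
\]
This proves maximality. For $z=\hat y$ both inequalities are equalities, which proves the second statement.

To compute $\hat y$, use the Bellman--Ford algorithm \cite[Chapter 5]{amo} in multiplicative form. Start with $u$ on $R$ and $\infty$ elsewhere, and make $n-1$ passes over the arcs $ij\in E_x$. Whenever $\hat y_i/\gamma_{ij}<\hat y_j$, lower $\hat y_j$ to this value and record $ij$ as the predecessor arc of $j$.
\end{proof}

\section{The Ascending Prices algorithm}\label{sec:alg}

\begin{figure}[htb]
\begin{center}
\fbox{\parbox{0.93\textwidth}{
\begin{tabbing}
xx \= xxx \= xxx \= xxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxxx \= \kill
\> \textbf{Algorithm} \asc\\
\> $a\leftarrow$ \maxp$(0,\{t\},1)$ ; $M\leftarrow\sum_{i\in V-t}|b_i|a_i$ ;\\
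\> $x\leftarrow0$ ; $y\leftarrow a/M$ ;\\
\> \textbf{while} $x_{ij}<n$ for all $ij\in E$ \textbf{do}\\
\> \> \textbf{if} $e_j\le0$ for some $j\in V^+$\\
\> \> \> \textbf{then} $s\leftarrow j$ ; $R\leftarrow V^-\cup\{t\}$ ; \> (\emph{demand iteration})\\
\> \> \> \textbf{else} $s\leftarrow t$ ; $R\leftarrow V^-\cup V^+$ ; \> (\emph{sink iteration})\\
\> \> $y\leftarrow$ \maxp$(x,R,u)$, with $u$ given by \eqref{eq:u} ;\\
\> \> let $P$ be the minimizing path to $s$, and $r\in R$ its first node ;\\
\> \> \textbf{if} $r\notin V^+$ \textbf{then} send a unit along $P$ ;\\
\> \textbf{return} an arc $pq$ with $x_{pq}\ge n$ ;
\end{tabbing}
}}
\caption{Finding an arc to contract}\label{fig:alg}
\end{center}
\end{figure}

The algorithm in Figure~\ref{fig:alg} takes a proper instance with $V^-\cup V^+\ne\emptyset$. Each iteration chooses a target $s$, raises the prices, and tries to send a unit to $s$. The bounds on the new prices are computed from the current $x$ and $y$ as
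\begin{equation}\label{eq:u}
u_i:=\frac{1-\partial x_i}{|b_i|}\quad(i\in V^-),\qquad
u_i:=\frac{\partial x_i}{b_i}\quad(i\in V^+),\qquad
u_t:=y_t,
\end{equation}
and only those in $R$ are imposed. At a supply node, $y_i\le u_i$ is equivalent to $e_i\le1$. At a demand node, it is equivalent to $e_i\ge0$. In both cases, equality corresponds to equality.

Thus a demand iteration fixes the price of the sink and lets deficits grow freely. A sink iteration releases the price of the sink and permits no deficit.

\begin{theorem}\label{thm:arc}
In $O(n^2m^2)$ time, \asc{} returns an arc $pq$ with $p\neq q$ that is tight for every optimal solution to \eqref{D}.
\end{theorem}

\section{Analysis of the Ascending Prices algorithm}\label{sec:analysis}

\subsection{Abundant arcs}

We begin with the criterion for contraction. The proof compares two dual solutions on a level set of their ratio, a familiar device in proximity arguments for network flows.

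\begin{lemma}\label{lem:abundant}
Suppose that $y$ fits $x$ and $e_i\le1$ for all $i\in V$. If $x_{pq}\ge n$, then $pq$ is tight for every optimal solution $y^*$ to \eqref{D}.
\end{lemma}
\begin{proof}
Let $f^*$ be optimal for \eqref{P}. By the definition of $b_t$, we have $\nabla f^*_i\ge b_i$ for all $i\in V$, including the sink. Let $\rho_i:=y^*_i/y_i$. Both $y$ and $y^*$ are price vectors, $x$ uses only arcs tight for $y$, and $f^*$ uses only arcs tight for $y^*$. Therefore
\begin{equation}\label{eq:updown}
x_{ij}>0\ \Longrightarrow\ \rho_i\ge\rho_j,
\qquad\qquad
f^*_{ij}>0\ \Longrightarrow\ \rho_i\le\rho_j .
\end{equation}
Suppose that $pq$ is not tight for $y^*$. It is tight for $y$, so $\rho_p>\rho_q$, and $pq$ enters the set $S:=\{i\in V:\rho_i\le\rho_q\}$. By \eqref{eq:updown}, $x$ vanishes on the arcs leaving $S$, and so
\[
\sum_{i\in S}\partial x_i\ge x_{pq}\ge n .
\]
Also by \eqref{eq:updown}, $f^*$ vanishes on the arcs entering $S$, and so
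\[
\sum_{i\in S}b_iy_i\le\sum_{i\in S}y_i\nabla f^*_i
=\sum_{\substack{ij\in E\\ i,j\in S}}(\gamma_{ij}y_j-y_i)f^*_{ij}
-\sum_{\substack{ij\in E\\ i\in S,\ j\notin S}}y_if^*_{ij}\le0 .
\]
Subtracting gives $\sum_{i\in S}e_i\ge n$. This is impossible, since $e_i\le1$ and $p\notin S$.
\end{proof}

\subsection{Bounding the excesses}

\begin{lemma}\label{lem:inv}
After the initialization, and after every price update and every augmentation,
\begin{enumerate}[(i)]
\item $x$ is a nonnegative integer vector, and $y$ fits $x$;
\item $e_i\le1$ for all $i\in V$;
\item $e_i\ge0$ for all $i\in V-t$ with $b_i\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Initialization.} Let $y^*$ be optimal for \eqref{D}. It fits the zero flow, so Lemma~\ref{lem:max} applies and gives (i), $y^*\le a$ and $a_t=1$. Also $M>0$, since $V^-\cup V^+\neq\emptyset$. For $i\ne t$ we have $e_i=-b_ia_i/M$, which satisfies (ii) and (iii). At the sink, duality gives
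\[
e_t=\frac{-b_t}{M}=\frac1M\sum_{i\in V-t}b_iy^*_i\le\frac1M\sum_{i\in V-t}|b_i|a_i=1 .
\]

\emph{Price update.} The old prices are at most $u$ on $R$. For supply nodes this is (ii), and for $t$ it holds by definition. Demand nodes belong to $R$ only in a sink iteration, when their excesses are positive. Hence $u$ is positive on $R$, and by Lemma~\ref{lem:max} the new prices fit $x$ and \emph{no price decreases}.

Consequently, the excess of a demand node does not increase. The excess of a supply node does not decrease, and it stays at most $1$ because $V^-\subseteq R$. The excesses of the other nodes in $V-t$ are unchanged. It remains to consider the sink.
\begin{itemize}
\item In a demand iteration, the bound $u_t$ prevents $y_t$ from increasing. Hence $y_t$ and $e_t$ are unchanged.
\item In a sink iteration, the new excesses are nonnegative on $V^+$ because $V^+\subseteq R$, and on the rest of $V-t$ by (iii). Hence $e_t\le0$ by Lemma~\ref{lem:sink}.
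\end{itemize}
So (i)--(iii) hold. Moreover, in both kinds of iteration the target now has $e_s\le0$.

\emph{Augmentation.} The path $P$ is tight by Lemma~\ref{lem:max}, and $x$ is integer, so (i) is preserved. We have $r\ne s$ since $s\notin R$. Thus $e_s$ rises by $1$, $e_r$ falls by $1$, and no other excess changes. Property (ii) is preserved because $e_s$ was at most $0$. Property (iii) is preserved because either $r=t$, or $r\in V^-$ and $y_r=u_r$, in which case $e_r$ was equal to $1$.
\end{proof}

\subsection{Bounding the number of iterations}

\begin{lemma}\label{lem:count}
\asc{} performs at most $4nm$ iterations.
\end{lemma}
\begin{proof}
The potential
\[
\Psi:=\sum_{i\in V^+}\partial x_i-\sum_{i\in V^-}\partial x_i
\]
starts at $0$. Every augmenting path leads from a node of $V^-\cup\{t\}$ to a different node of $V^+\cup\{t\}$, so it increases $\Psi$ by at least $1$. An augmentation changes each $x_{ij}$ by at most $1$, so the loop condition ensures $x_{ij}\le n$ throughout. Hence $\Psi\le2\sum_{ij\in E}x_{ij}\le2nm$, and there are at most $2nm$ augmentations.

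If an iteration does not augment, then $r\in V^+$ and $y_r=u_r$, that is, $e_r=0$. It is therefore followed by a demand iteration. A demand iteration always augments, since its set $R$ is disjoint from $V^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
The initialization and each of the at most $4nm$ iterations take $O(nm)$ time. The returned arc lay on an augmenting path, so it is not a loop. By Lemmas~\ref{lem:inv} and~\ref{lem:abundant}, it is tight for every optimal solution to \eqref{D}.
\end{proof}

\section{The strongly polynomial algorithm}\label{sec:strong}

The remaining steps are standard, and close to those in \cite{Vegh,OV}. We make the instance proper, solve \eqref{D} by contractions, and recover an optimal flow.

\subsection{Transformation to a proper instance}

\begin{lemma}\label{lem:transform}
Take an instance as in Theorem~\ref{thm:main}, and let $\Gamma:=\prod_{ij\in E}\max\{\gamma_{ij},1/\gamma_{ij}\}$. For each $i\in V-t$, add a new arc $ti$ of gain $1/(2\Gamma)$. The resulting instance is proper and has at most $2m$ arcs. Each of its optimal flows vanishes on the new arcs, and is therefore optimal for the original instance.
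\end{lemma}
\begin{proof}
Every $i\in V-t$ has an arc to $t$. Hence $m\ge n-1$, and the new graph is strongly connected.

The original program \eqref{D} has an optimal solution. As its variables are nonnegative, some optimal solution $y$ is a vertex of the feasible region. The arcs into $t$ give $y>0$. The tight arcs, viewed as undirected edges, connect $V$. Otherwise we could multiply $y$ by $1+\varepsilon$ or by $1-\varepsilon$ on a component avoiding $t$, and for small $\varepsilon>0$ obtain two distinct feasible solutions with midpoint $y$.

Following an undirected path of tight arcs from $t$ now shows that $y_i\le\Gamma$ for all $i$. So $y$ satisfies the constraints of the new arcs strictly. It is thus feasible, and hence optimal, for the new dual. By complementary slackness, every optimal flow vanishes on the new arcs.
\end{proof}

\subsection{Contractions}

Consider a proper instance and an arc $pq$, with $p\ne q$, that is tight for an optimal solution to \eqref{D}. Name its endpoints $v$ and $w$ so that $v\ne t$. The equation $y_p=\gamma_{pq}y_q$ then reads $y_v=\kappa y_w$, where $\kappa$ is $\gamma_{pq}$ or $1/\gamma_{pq}$.

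To \emph{contract} $pq$, substitute $\kappa y_w$ for $y_v$ in \eqref{D}. In terms of the network, we multiply the gains of the arcs with head $v$ by $\kappa$, divide the gains of the arcs with tail $v$ by $\kappa$, add $\kappa b_v$ to $b_w$ if $w\ne t$, and merge $v$ into $w$. All arcs are kept.

\begin{lemma}\label{lem:contract}
The contracted instance is proper. Setting $y_v:=\kappa y_w$ extends any of its dual optimal solutions to an optimal solution to \eqref{D}.
\end{lemma}
\begin{proof}
Merging two nodes preserves strong connectivity. The extension is a bijection from the feasible solutions of the new dual to the feasible solutions of \eqref{D} for which $pq$ is tight, and the latter include an optimal one. It preserves the objective value if $w\neq t$, and adds the constant $\kappa b_v$ if $w=t$.
\end{proof}

\subsection{Running time analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
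Apply Lemma~\ref{lem:transform}. While $V^-\cup V^+\ne\emptyset$, run \asc{} from scratch on the current instance, and contract the arc it returns. Each round removes a node, so by Theorem~\ref{thm:arc} all rounds together take $O(n^3m^2)$ time.

Once $V^-\cup V^+=\emptyset$, the dual objective is identically zero. Any feasible solution, such as \maxp$(0,\{t\},1)$, is then optimal. Undoing the contractions by Lemma~\ref{lem:contract} gives a dual optimal solution $y^*>0$ for the instance of Lemma~\ref{lem:transform}.

By complementary slackness and \eqref{eq:value}, the optimal flows of that instance are exactly the vectors $f_{ij}=x_{ij}/y^*_i$, where $x\ge0$ is supported on the arcs tight for $y^*$ and
\[
\partial x_i=b_iy^*_i\qquad\forall i\in V-t .
\]
Such an $x$ exists, since an optimal flow does. Finding one is an ordinary feasible flow problem, in which $\partial x_t$ is determined by $\sum_{i\in V}\partial x_i=0$. It is solved by one maximum flow computation, which takes $O(n^2m)$ time by a shortest augmenting path algorithm \cite[Chapters 6--7]{amo}.

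The required bound on the sizes of numbers is Lemma~\ref{lem:size} below.
\end{proof}

\section{Bounding the encoding size}\label{sec:size}

\begin{lemma}\label{lem:size}
Every number computed by the algorithm has encoding size polynomial in that of the input.
\end{lemma}
\begin{proof}
The number $\Gamma$ has polynomial size, so we may regard the instance of Lemma~\ref{lem:transform} as the input.

\emph{Contractions.} At any stage, the contracted arcs form an undirected forest in the input graph, with one tree for each remaining node $w$. For a node $i$ in this tree, the substitutions so far amount to $y_i=\kappa_iy_w$. They make every arc of the tree tight, so $\kappa_i$ is the product of at most $n-1$ input gains or their reciprocals, taken along the tree path from $i$ to $w$. The current gain of an input arc $ij$ is $\gamma_{ij}\kappa_j/\kappa_i$, and the current demand of $w\neq t$ is the sum of $\kappa_ib_i$ over its tree. Hence all the contracted instances have polynomial size.

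\emph{Prices.} Every finite value in a call to \maxp{} has the form $u_r/\gamma(W)$ for a walk $W$ with at most $2nm$ arcs. In particular, the vector $a$ and the initial prices have polynomial size, and it suffices to bound the sizes of the numbers $u_r$ in \eqref{eq:u}. The entries of $x$ lie in $\{0,1,\ldots,n\}$. So for $r\ne t$, the bound $u_r$ is an integer of absolute value at most $nm+1$, divided by $|b_r|$. Sink iterations use only these bounds. Demand iterations also use $u_t=y_t$, but they do not change $y_t$. Hence $u_t$ is either an initial price or a price computed in a sink iteration, and has polynomial size in both cases.

\emph{The final flow.} Each $y^*_i$ is $\kappa_i$ times an entry of the vector \maxp$(0,\{t\},1)$ of the last instance. Multiplying the numbers $b_iy_i^*$ by a common denominator therefore gives integers of polynomial size. The maximum flow computation then uses only integer flow values, bounded by the sum of the absolute values of these integers.
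\end{proof}

\section{Conclusion}\label{sec:final}

We have used the plainest implementation that gives Theorem~\ref{thm:main}. Two small changes make it faster.

First, with $y$ the prices before an update, \eqref{eq:max} expresses $\hat y_j/y_j$ as the minimum of the products $(u_r/y_r)\prod_{k\ell\in P}y_k/(\gamma_{k\ell}y_\ell)$. All factors are at least $1$. So each update can be done in $O(m+n\log n)$ time by Dijkstra's algorithm with Fibonacci heaps \cite{FT}.

Second, we can borrow from \cite{OV} the use of flows supported on a forest. If \asc{} has not finished after $2n^2$ augmentations, stop it; at that point $\sum_{ij}x_{ij}\ge\Psi/2\ge n^2$. While the support of $x$ has at least $n$ arcs, find an undirected cycle among $n$ of them, and push flow around it, in a direction that decreases some arc, until an arc becomes empty. This takes $O(nm)$ time in total, keeps $x$ on tight arcs, and changes neither $\Psi$ nor any excess. One of the fewer than $n$ remaining arcs is then abundant, and Lemma~\ref{lem:abundant} applies to it.

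Together, the two changes give running time $O(n^3(m+n\log n))$, which matches the bound of \cite{OV} when $m=\Theta(n^2)$. We leave open whether an equally short argument can match it on sparse graphs.

\end{document}
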